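\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cz}{\check z}
\newcommand{\bcz}{\overline{\check z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{\mathbf{tr}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }

\newtheorem{mainthm}{Theorem}
\newtheorem{propos}{Proposition}[section]
\newtheorem{lem}[propos]{Lemma}
\newtheorem{corol}[propos]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[propos]{Definition}
\numberwithin{equation}{section}

\title[Normal form at a generic Levi degeneracy]{A short proof of the convergent normal form at a generic Levi degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

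\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kossovskiy and Zaitsev on the convergent normal form of a real-analytic hypersurface in $\C^N$, $N\ge2$, at a generic Levi degeneracy, including uniqueness and the foliation by degenerate chains. The normal coordinates come from one application of the Morse lemma and one ordinary differential equation. No formal normal form is needed, and all dimensions are treated together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many local questions in geometry become transparent once the coordinates are tied to the structure under study. Geodesic coordinates of a metric and flow-box coordinates of a nonvanishing vector field are the familiar examples. Both come from an ordinary differential equation, so both are analytic when the structure is. At singular points one often has to settle for formal power series, as in Poincar\'e--Dulac theory, and these may diverge.

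For a real-analytic hypersurface in complex space, the regular points are those with nondegenerate Levi form. There Chern and Moser \cite{CM} obtained a convergent normal form, built around distinguished curves called chains. At Levi-degenerate points, formal normal forms were found by Ebenfelt \cite{E} and Kol\'a\v r \cite{K1}, among others, and divergence does occur \cite{K2}. Kossovskiy and Zaitsev \cite{KZ} showed that a convergent normal form exists at every \emph{generic Levi degeneracy} in the sense of Webster \cite{W}. At such a point the Levi determinant vanishes, its differential does not, and the Levi degeneracy set $\Sigma$ is transverse to the Levi kernel. Convergent normal forms for further degenerate hypersurfaces appear in \cite{KZ2,KK,FMT}. We also mention the convergence theorems of Lamel and Stolovitch \cite{LS} for nondegenerate submanifolds of higher codimension, and of Olver, Sabzevari and Valiquette \cite{OSV} for Lie pseudo-groups, the latter based on Cartan--K\"ahler theory.

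\medskip
Our aim is a short, self-contained proof of the result of \cite{KZ}. The original argument first constructs a formal normal form by solving the linearized problem in all weights, and uses it to define chains. It then straightens a totally real surface formed from two foliations, and passes through a sequence of coordinate changes. Finally it returns to the formal theory for some of the remaining conditions and solves differential equations for the others. This is done once in $\C^2$ and again in higher dimension.

The proof below has two steps. First, all but finitely many of the normalization conditions concern the defining equation modulo $|\bar z|^2$. In the complex form of that equation, a coordinate change that is the identity to first order along a curve leaves the conjugate variables unchanged modulo $|\bar z|^2$. So the required coordinates can simply be read off from the equation, the last one by the Morse lemma. Second, the remaining conditions depend only on the velocity of the curve, lifted to a frame bundle over $\Sigma$. Three polynomial identities show that exactly one velocity satisfies them. This defines an analytic vector field, whose trajectories give existence, uniqueness and the chains at once.

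The plan of normalizing along an arbitrary framed curve and then choosing the curve by a differential equation is that of Chern and Moser \cite[\S3]{CM}, and the operator $L$ of Section~4 is the analogue of theirs. Merker \cite{Me} and Foo, Merker and Ta \cite{FMT} obtained chains from finite jets, without a prior formal theory, for other classes of hypersurfaces. From \cite{KZ} we take the normal form itself, the weights, the space $\cD$ of Section~3, and the ideas of working along $\Sigma$ and of normalizing the Segre map. No result of these papers is used in the proof.

\medskip
To state the theorems, we use coordinates $(z,w)=(\cz,z_n,u+iv)\in\C^{n-1}\times\C\times\C$. For $n=1$ the variable $\cz$ is absent and $z=z_n$.

\begin{mainthm}[Kossovskiy--Zaitsev]\label{thm1}
If $p$ is a generic Levi degeneracy of a real-analytic hypersurface $M\subset\C^2$, then some biholomorphic germ $F\colon(\C^2,p)\to(\C^2,0)$ maps $M$ to
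\begin{equation}\label{nf1}
v=2\re(z^2\bar z)+\sum_{k,l\ge2}\Phi_{kl}(u)z^k\bar z^l,\qquad \re\Phi_{32}=\im\Phi_{42}=0.
\end{equation}
Such a germ $F$ is determined by $dF|_{T^\C_pM}$. Near $p$, the set $\Sigma$ carries a canonical real-analytic foliation by curves, the degenerate chains. In every normal form at $p$, the chain through $p$ is given by $z=0$.
\end{mainthm}

For $n\ge2$, let $r\ge(n-1)/2$ be the number of positive eigenvalues of the Levi form at $p$, taken with a suitable sign. Put $\eps_j=1$ for $j\le r$ and $\eps_j=-1$ for $r<j<n$, and
$$
\langle a,\bar b\rangle=\sum_{j<n}\eps_ja_j\bar b_j,\qquad
\tr=\sum_{j<n}\eps_j\frac{\partial^2}{\partial z_j\partial\bar z_j}.
$$
For a series $\Phi(z,\bar z,u)$, we denote by $\Phi_{k'kl'l}$ the part of the coefficient of $z_n^k\bar z_n^l$ that has bidegree $(k',l')$ in $(\cz,\bcz)$.

\begin{mainthm}[Kossovskiy--Zaitsev]\label{thm2}
If $p$ is a generic Levi degeneracy of a real-analytic hypersurface $M\subset\C^{n+1}$, $n\ge2$, then some biholomorphic germ $F\colon(\C^{n+1},p)\to(\C^{n+1},0)$ maps $M$ to
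\begin{multline}\label{nf2}
v=\langle\cz,\bcz\rangle+2\re(z_n^2\bar z_n)+\sum_{k'\ge2}\bigl(\Phi_{k'001}\bar z_n+\Phi_{01k'0}z_n\bigr)\\
+\sum_{k'+k,\;l'+l\ge2}\Phi_{k'kl'l}\,z_n^k\bar z_n^l,
\end{multline}
where, identically in $u$,
\begin{equation}\label{cond2}
\Phi_{1102}=0,\qquad \tr\Phi_{1111}=0,\qquad \re\Phi_{1211}=0,\qquad \im\tr\Phi_{1211}=0.
\end{equation}
Such a germ $F$ is determined by $dF|_{T^\C_pM}$. The restrictions that occur are parametrized by the pairs $(\lambda,C)\in\R^*\times\mathrm{GL}(n-1,\C)$ with
\begin{equation}\label{pair}
\langle C\cz,\overline{C\cz}\rangle=\lambda\langle\cz,\bcz\rangle.
\end{equation}
Near $p$, the set $\Sigma$ carries a canonical real-analytic foliation by curves, the degenerate chains. In every normal form at $p$, the chain through $p$ is given by $z=0$.
\end{mainthm}

For $n\ge2$, transversality to the Levi kernel is more than the nonvanishing of the differential of the Levi determinant on $T^\C_pM$. It is the hypothesis used in \cite{E} and in \cite[\S2]{KZ}. It is also necessary, since by \eqref{det} below every hypersurface \eqref{nf2} satisfies it.

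\section{Notations and preliminaries}

From now on $n\ge1$, all objects are real-analytic, and we work near $p$. We set
$$
\eps_n=0,\qquad h=\langle\cz,\bcz\rangle,\qquad P=h+z_n^2\bar z_n+z_n\bar z_n^2 .
$$
Barred and unbarred variables are treated as independent. We write $O(|z|^k)$ for a series all of whose monomials have degree at least $k$ in $z$, with any dependence on the other variables. The symbols $O(|\cz|^k)$ and $O(|\bar z|^k)$ have the same meaning for $\cz$ and $\bar z$. A \emph{chart} at $q\in M$ is a biholomorphic germ $H\colon(\C^{n+1},0)\to(\C^{n+1},q)$. It is \emph{normal} if $F=H^{-1}$ maps $M$ to the normal form of Theorem~\ref{thm1} or~\ref{thm2}.

\step{The Levi form and the cubic form}
Let $q\in M$, and let $\theta\ne0$ be a real covector on $T_qM$ that vanishes on $T^\C_qM$. Choose a defining function $\rho(Z,\bar Z)$ with $2i\,\partial\rho=\theta$ on $T_qM$. The Segre variety $Q_q=\{Z:\rho(Z,\bar q)=0\}$ has tangent space $T_q^\C M$ at $q$. For $e\in T_q^\C M$, consider the holomorphic function
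$$
\sigma_e(Z)=-\rho_{\bar Z}(Z,\bar q)\cdot\bar e,\qquad Z\in Q_q .
$$
It vanishes at $q$, and its differential there is the Levi form $\cL(\,\cdot\,,\bar e)$. Hence, for $e$ in the Levi kernel $K_q$, it has a well-defined Hessian $\cC_e$ at $q$. This is a version of the cubic tensor of \cite{W,E}. If $\rho$ is multiplied by a holomorphic function of $(Z,\bar Z)$ equal to $1$ at $(q,\bar q)$, then $\sigma_e$ is multiplied by a function equal to $1$ at $q$. So $\cL$ and $\cC$ are independent of $\rho$ and of the coordinates. Both are linear in $\theta$.

The set $\Sigma$ is a real-analytic hypersurface in $M$. At each $q\in\Sigma$ the kernel $K_q$ is a complex line, since otherwise the Levi determinant would vanish to second order. A quadratic change of coordinates at $q$ brings $M$ to the form $v=\Phi$, where $\Phi=h+(\text{terms of degree}\ge3)$. In any such coordinates the Levi matrix is $(\Phi_{z_j\bar z_k})$ modulo terms of degree at least $2$. Therefore
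\begin{equation}\label{det}
\text{Levi determinant}=\pm\,\Phi_{z_n\bar z_n}+(\text{terms of degree}\ge2).
\end{equation}
Moreover $Q_0=\{w=O(|z|^3)\}$, so $\cC_e(e,e)=\Phi_{z_nz_n\bar z_n}(0)$ for $e=\partial_{z_n}$ and $\theta=du$. Thus transversality of $\Sigma$ to $K_q$ means that $\cC_e(e,e)\neq0$ for $0\ne e\in K_q$.

\step{Adapted frames}
A basis $e_1,\dots,e_n$ of $T_q^\C M$, $q\in\Sigma$, is an \emph{adapted frame} if, for some $\theta$,
\begin{equation}\label{frame}
\cL(e_j,\bar e_k)=\eps_j\delta_{jk},\qquad \cC_{e_n}(e_j,e_n)=2\delta_{jn}\qquad(1\le j,k\le n).
\end{equation}
To construct one, choose $\theta$ so that $\cL$ has $r$ positive eigenvalues (any $\theta$ if $n=1$). Since $\cC_{ce}(ce,ce)=c|c|^2\cC_e(e,e)$, exactly one $e_n\in K_q$ has $\cC_{e_n}(e_n,e_n)=2$. The kernel of $\cC_{e_n}(\,\cdot\,,e_n)$ is a complement to $K_q$, and $e_1,\dots,e_{n-1}$ is any $\cL$-orthonormal basis of it. These choices can be made analytically in $q$.

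The construction also shows that the adapted frames form an analytic principal bundle $\pi\colon B\to\Sigma$. Its group $G$ consists of the maps
\begin{equation}\label{group}
\Lambda(z,w)=(C\cz,\ \lambda^{1/3}z_n,\ \lambda w),\qquad \lambda\in\R^*,\quad C\text{ as in \eqref{pair}},
\end{equation}
where the cube root is real. Such a map acts on frames through its $z$-part and replaces $\theta$ by $\theta/\lambda$. In this action, the Lie algebra of $G$ consists of the maps
\begin{equation}\label{lie}
z\mapsto(A\cz+3\mu\cz,\ 2\mu z_n),\qquad \mu\in\R,\quad \re\langle A\cz,\bcz\rangle\equiv0 .
\end{equation}

An adapted frame determines its covector $\theta$, so $\theta\circ d\pi$ is a $1$-form on $B$, which we again call $\theta$. It vanishes nowhere, because the hyperplane $T_q\Sigma$ does not contain $K_q$ and hence differs from $T_q^\C M$. A curve germ $b(t)$ in $B$ is \emph{admissible} if $\theta(b')\equiv1$. Every $\xi\in TB$ with $\theta(\xi)=1$ is the initial velocity of an admissible curve that, locally, depends analytically on $\xi$: take a straight line in local coordinates on $B$ and use $\int\theta$ as its parameter.

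\section{Normalization along a curve}

Let $\cD$ be the space of real convergent series in $(z,\bar z,u)$ of the form
$$
\varphi(\cz,u)\,\bar z_n+O(|\bar z|^2),\qquad \varphi=O(|\cz|^2).
$$
We call a chart \emph{prenormal} if it presents $M$ as $v=\Phi$ with $\Phi-P\in\cD$. As $\Phi$ is real, this says exactly that the equation has the shape \eqref{nf1} or \eqref{nf2}, without the finitely many extra conditions on its coefficients. Solving $\frac{w-\bar w}{2i}=\Phi\bigl(z,\bar z,\frac{w+\bar w}2\bigr)$ for $\bar w$, we see that a chart is prenormal if and only if $M$ has a complex equation
\begin{equation}\label{pre}
\bar w=w-2i\Bigl(\langle\cz,\bcz\rangle+\bigl(z_n^2+\varphi(\cz,w)\bigr)\bar z_n\Bigr)+O(|\bar z|^2),\qquad\varphi=O(|\cz|^2).
\end{equation}
To a chart $H$ we attach the framed curve
$$
b_H(t)=\bigl(H(0,t);\,H_{z_1}(0,t),\dots,H_{z_n}(0,t)\bigr),\qquad t\in\R .
$$

\begin{propos}\label{prenormal}
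The map $H\mapsto b_H$ is a bijection from prenormal charts to admissible curves. If the curve depends analytically on parameters, so does the chart.
\end{propos}

\begin{proof}
Consider first any coordinates in which $M$ contains the axis $\Gamma=\{z=0,\ v=0\}$ and $T^\C M=\{dw=0\}$ along $\Gamma$. Then $M$ has a complex equation
\begin{equation}\label{first}
\bar w=R(z,w)-2i\sum_{j=1}^n y_j(z,w)\,\bar z_j+O(|\bar z|^2),
\end{equation}
with $R=w+O(|z|^2)$ and $y_j=O(|z|)$. At $q=(0,t)$ we have $Q_q=\{R=t\}=\{w=t+O(|z|^2)\}$. For $\theta=du$ and $e=\partial_{z_j}$ it follows that $\sigma_e=y_j|_{Q_q}=y_j(z,t)+O(|z|^3)$. By \eqref{frame}, the coordinate frames along $\Gamma$ therefore form an admissible curve if and only if
\begin{equation}\label{adapted}
y_j=\eps_jz_j+O(|z|^2)\quad(j<n),\qquad y_n=z_n^2+O(|\cz|^2)+O(|z|^3).
\end{equation}
In particular, $b_H$ is admissible when $H$ is prenormal.

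Now let $b=(\gamma;e_1,\dots,e_n)$ be an admissible curve, extended holomorphically in $t$. Since $\gamma'$ is transverse to $T^\C M$, the map
$$
(z,w)\mapsto\gamma(w)+\sum z_je_j(w)
$$
is a chart. Its framed curve is $b$, so \eqref{first} and \eqref{adapted} hold in it. The charts with framed curve $b$ are exactly those with coordinates
\begin{equation}\label{change}
(z^*,w^*)=(z,w)+O(|z|^2).
\end{equation}
For these, $(\bar z^*,\bar w^*)=(\bar z,\bar w)+O(|\bar z|^2)$. Hence $M$ is given by
$$
\bar w^*=R-2i\sum y_j\,\bar z^*_j+O(|\bar z^*|^2),
$$
with \emph{the same functions} $R$ and $y_j$ on $\C^{n+1}$. Comparing with \eqref{pre}, we find that the new chart is prenormal if and only if
\begin{equation}\label{solve}
w^*=R,\qquad z_j^*=\eps_jy_j\quad(j<n),\qquad (z_n^*)^2+\varphi(\cz^*,w^*)=y_n
\end{equation}
for some $\varphi=O(|\cz^*|^2)$.

The first two equations define $w^*$ and $\cz^*$, in agreement with \eqref{change}. The third is solved by the Morse lemma with parameters, as follows. In the coordinates $(\cz^*,z_n,w^*)$, the function $y_n$ still has the form \eqref{adapted}. So $\partial y_n/\partial z_n=2z_n+O(|z|^2)$ vanishes exactly on a graph $z_n=\chi(\cz^*,w^*)=O(|\cz^*|^2)$. For any solution of \eqref{solve} this graph is $\{z_n^*=0\}$, which forces $\varphi=y_n|_{z_n=\chi}$. With this choice we have $\varphi=O(|\cz^*|^2)$ and
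$$
y_n-\varphi=(z_n-\chi)^2\,U,\qquad U=1+O(|z|).
$$
Thus $z_n^*=(z_n-\chi)\sqrt U$ is the unique solution of the form $z_n+O(|z|^2)$.

We have used only the implicit function theorem, Taylor's formula and the square root of a unit. All three preserve analytic dependence on parameters.
\end{proof}

\section{The choice of the curve}

Give $\cz$, $z_n$, $w$ the weights $3$, $2$, $6$, and likewise $\bcz$, $\bar z_n$, $u$. Then $P$ has weight $6$, while elements of $\cD$ contain only terms of weight at least $8$. The remaining normalization conditions concern the following coefficients of $\Phi$, whose values at $u=0$ we denote by $\kappa=(\kappa_3,\kappa_4,\kappa_6)$:
$$
\begin{array}{c|ccc}
 &\kappa_3&\kappa_4&\kappa_6\\ \hline
n=1&\text{absent}&\re\Phi_{32}&\im\Phi_{42}\\
n\ge2&\ \Phi_{1102}\ &\ \tr\Phi_{1111}\ &\ (\re\Phi_{1211},\ \im\tr\Phi_{1211})
\end{array}
$$
Here $\kappa_3$ is a complex linear form in $\cz$, $\re\Phi_{1211}$ is a Hermitian form, and the other entries are real numbers. Each $\kappa_m$ is real-linear in $\Phi$ and involves only terms of weight $m+6$.

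\subsection{Dependence on the velocity}

A map $X=(f,g)=(\check f,f^n,g)$ has \emph{weight} $m$ if its three components are weighted homogeneous of weights $m+3$, $m+2$, $m+6$. Put
$$
L(X)=2\re\Bigl(\frac{g}{2i}-\langle\check f,\bcz\rangle-(2z_n\bar z_n+\bar z_n^2)f^n\Bigr)\Big|_{w=u+iP}.
$$
Let $\Phi,\widetilde\Phi\in P+\cD$, and suppose that $\mathrm{id}+(f,g)$ maps $\{v=\widetilde\Phi\}$ to $\{v=\Phi\}$. This means that
$$
\widetilde\Phi+\im g=\Phi(z+f,\bar z+\bar f,u+\re g)\qquad\text{for }w=u+i\widetilde\Phi .
$$
If $k\ge1$ and $(f,g)=X+(\text{weights}>k)$ with $X$ of weight $k$, Taylor's formula gives
\begin{equation}\label{CM}
\Phi-\widetilde\Phi=L(X)+(\text{terms of weight}>k+6).
\end{equation}

\begin{lem}\label{kernel}
If $X=(f,g)$ has positive weight, $f=O(|z|^2)$ and $L(X)\in\cD$, then $X=0$.
\end{lem}

\begin{proof}
The conjugate of $f$ contributes only $O(|\bar z|^2)$ to $L(X)$. Setting $\bar z=0$ gives $g(z,u)=\bar g(0,u)$, so $g=g(w)$ has real coefficients. The terms linear in $\bar z$ then give
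$$
\langle g'\cz-\check f,\bcz\rangle+z_n(g'z_n-2f^n)\,\bar z_n=\varphi(\cz,u)\,\bar z_n\qquad(w=u).
$$
Since $\varphi$ does not involve $z_n$, we get $f=g'\cdot(\cz,z_n/2)$. As $f=O(|z|^2)$, both $f$ and $g'$ vanish, and $g(0)=0$.
\end{proof}

\step{Three identities}
Take $a\in\C^{n-1}$, $s\in\R$, and $(A,\mu)$ as in \eqref{lie}, and put $\ell=2i\langle\cz,\bar a\rangle$. The maps
\begin{align*}
X_3&=\bigl(aw+\ell\cz,\ \tfrac12\ell z_n,\ \ell w\bigr),\\
X_4&=\bigl(2sz_n^2\cz,\ isw+sz_n^3,\ 2sz_n^2w\bigr),\\
X_6&=\bigl(w(A\cz+3\mu\cz),\ 2\mu wz_n,\ 3\mu w^2\bigr)
\end{align*}
have weights $3$, $4$, $6$. (Their $w$-derivatives are infinitesimal symmetries of the model $v=P$, which is how one finds them.) Let $\nu$ be the real polynomial $-i\langle A\cz,\bcz\rangle-i\mu(z_n^2\bar z_n-z_n\bar z_n^2)$. Substitution gives
\begin{align*}
L(X_3)&=(\ell+\bar\ell)P-2\re\Bigl(\ell\bigl(h+z_n^2\bar z_n+\tfrac12z_n\bar z_n^2\bigr)\Bigr)=\re(\ell z_n\bar z_n^2),\\
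L(X_4)&=2s(z_n+\bar z_n)^2P-2s\re\bigl(2z_n^2h+2z_n^4\bar z_n+z_n^3\bar z_n^2\bigr)\\
&=4s|z_n|^2h+10s\re(z_n^3\bar z_n^2),\\
L(X_6)&=6\mu uP-2\re\bigl((u+iP)(3\mu P+i\nu)\bigr)=2\nu P .
\end{align*}
All three lie in $\cD$. The values $J_m=\kappa_m(L(X_m))$ are
$$
\begin{array}{c|ccc}
 &J_3(a)&J_4(s)&J_6(A,\mu)\\ \hline
n=1&\text{absent}&5s&-2\mu\\
n\ge2&\ i\langle\cz,\bar a\rangle\ &\ 4(n-1)s\ &\ \bigl(-2i\langle A\cz,\bcz\rangle,\ -2(n-1)\mu\bigr)
\end{array}
$$
So \emph{each $J_m$ is a real-linear isomorphism onto the space of values of $\kappa_m$.}

\step{Comparison of two charts}
Fix $b=(q;e_1,\dots,e_n)\in B$. The initial velocities of admissible curves starting at $b$ fill the affine space $\cT_b=\{\xi\in T_bB:\theta(\xi)=1\}$, whose direction is $W=\ker\theta$. By Proposition~\ref{prenormal} there is a prenormal chart with $b_H(0)=b$. In it, \eqref{det} gives $T_q\Sigma=\{\re z_n=0,\ v=0\}$. Hence the projections of the vectors $\eta\in W$ are exactly the vectors
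$$
d\pi(\eta)=\sum_{j<n}a_je_j+ise_n,\qquad a\in\C^{n-1},\quad s\in\R .
$$
The kernel of $d\pi$ is the Lie algebra \eqref{lie}. Fixing a complement to it in $W$, we obtain linear coordinates on $W$ that do not depend on any chart:
$$
\eta_3=a,\qquad\eta_4=s,\qquad\eta_6=(A,\mu).
$$

\begin{lem}\label{compare}
Let $H$ and $\widetilde H$ be prenormal charts with $b_H(0)=b_{\widetilde H}(0)=b$, and let $\eta=b_{\widetilde H}'(0)-b_H'(0)$. Let $m\in\{3,4,6\}$, and assume $\eta_k=0$ for $k<m$. Then
$$
\widetilde\kappa_k=\kappa_k\quad(k<m),\qquad \widetilde\kappa_m=\kappa_m-J_m(\eta_m).
$$
\end{lem}

\begin{proof}
Write $H^{-1}\circ\widetilde H=\mathrm{id}+(f,g)$. Since the initial frames agree, $f(0)=0$ and $f_z(0)=0$. Since $Q_q=\{w=0\}$ in both charts, $g(z,0)=0$. Computing $\eta$ in the chart $H$, we get
$$
\bigl(f_w(0),g_w(0)\bigr)=d\pi(\eta)=(a,is,0).
$$
If this vector is zero, then $f_{zw}(0)$ is the map \eqref{lie} given by $\eta_6$. It follows that $(f,g)$ contains only positive weights, and
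$$
f=w\,(a,is)+w\,f_{zw}(0)z+O(w^2)+O(|z|^2).
$$
Here $wa$ has weight $3$, $isw$ has weight $4$, the next term has weights at least $5$, and $O(w^2)$ has weights at least $9$. Let $X_m$ be the map above with parameter $\eta_m$, and put $Y=(f,g)-X_m$. By the assumption on $\eta$, each component $Y_k$ of weight $k\le m$ has $f$-part $O(|z|^2)$.

Suppose that some $Y_k$ with $k\le m$ is nonzero, and take the least such $k$. Both $\Phi-\widetilde\Phi$ and $L(X_m)$ lie in $\cD$, and $\cD$ contains the homogeneous parts of its elements. So \eqref{CM} gives $L(Y_k)\in\cD$, contradicting Lemma~\ref{kernel}. Thus $(f,g)=X_m+(\text{weights}>m)$, and the assertion follows from \eqref{CM}.
\end{proof}

\subsection{Normal charts and degenerate chains}

\begin{propos}\label{field}
There is an analytic vector field $V$ on $B$ with $\theta(V)=1$ such that a prenormal chart $H$ is normal if and only if $b_H$ is a trajectory of $V$.
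\end{propos}

\begin{proof}
Lemma~\ref{compare} with $m=6$ and $\eta=0$ shows that $\kappa$ depends only on the initial velocity $\xi=b_H'(0)$. So $\kappa=\kappa(\xi)$ is a function on $\{\theta=1\}\subset TB$. It is analytic, by Proposition~\ref{prenormal} applied to the family of curves at the end of Section~2.

Fix $b\in B$ and $\xi^0\in\cT_b$, and write $\xi=\xi^0+\eta$. By Lemma~\ref{compare}, the restriction of $\kappa$ to $\cT_b$ is triangular:
$$
\kappa_3=c_3-J_3(\eta_3),\qquad
\kappa_4=c_4(\eta_3)-J_4(\eta_4),\qquad
\kappa_6=c_6(\eta_3,\eta_4)-J_6(\eta_6).
$$
As the $J_m$ are isomorphisms, this restriction has exactly one zero $V(b)$, and its differential there is invertible. By the implicit function theorem, $V$ is analytic.

If $H$ is prenormal and $t$ is real and small, then $H(z,w+t)$ is prenormal too. Its equation is $v=\Phi(z,\bar z,u+t)$ and its framed curve is $b_H(t+\cdot\,)$. Hence $H$ is normal if and only if $\kappa(b_H'(t))=0$ for all $t$, that is, $b_H'=V(b_H)$.
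\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Each $b\in B$ is the starting point of exactly one trajectory of $V$, which is analytic and admissible. By Propositions~\ref{prenormal} and~\ref{field}, the map $H\mapsto b_H(0)$ is therefore a bijection from normal charts at $q\in\Sigma$ to adapted frames at $q$. For $F=H^{-1}$, giving the frame $b_H(0)$ is the same as giving $dF|_{T_q^\C M}$. The group $G$ acts simply transitively on the frames at $q$. Taking $q=p$, we obtain existence, uniqueness and the parametrization by the pairs $(\lambda,C)$.

If $H$ is normal and $\Lambda\in G$, then $H\circ\Lambda$ is normal. Indeed, this substitution preserves $v=P$ and replaces each $\Phi_{k'kl'l}$ by a real multiple of $\Phi_{k'kl'l}(C\cz,\overline{C\cz},\lambda u)$, and $\tr(\Psi\circ C)=\lambda\,(\tr\Psi)\circ C$ by \eqref{pair}. By uniqueness, the charts $H\circ\Lambda$ are all the normal charts at $q$. So the line spanned by
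$$
H_w(0)=d\pi\bigl(V(b_H(0))\bigr)\in T_q\Sigma\setminus T_q^\C M
$$
depends only on $q$. These lines form an analytic, biholomorphically invariant line field on $\Sigma$. Its integral curves foliate $\Sigma$, and they are the \emph{degenerate chains}. In any normal chart $H$ at $p$, the set $M\cap\{z=0\}$ is the curve $H(0,t)=\pi(b_H(t))$. It is the projection of a trajectory of $V$, hence the chain through $p$.
\end{proof}

The last paragraph also gives the following consequence, noted in \cite{KZ}.

\begin{corol}
Any two normalizing maps of $(M,p)$ differ by a linear map \eqref{group}. In particular, $G$ is the group of all biholomorphic automorphisms of the germ at $0$ of the model $v=P$.
\end{corol}

\end{document}
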